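\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Error bounds for Laplace approximation\\ via a convolution identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gaunt's Kolmogorov, Wasserstein and smooth test function bounds for the Laplace approximation of a geometric sum of independent mean zero random variables. All of the bounds follow from one identity between four probability measures, which is checked in a line with characteristic functions. The proof solves no Stein equation and needs no smoothing lemma, concentration inequality or central limit theorem. Three of the four bounds are improved, and the fast rate under vanishing third moments no longer requires identically distributed summands. We also reprove the companion bounds for a sum with random normalisation, with an elementary inequality in place of the Rayleigh Stein equation.
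\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} Primary 60F05; 62E17

\section{Introduction}

A long sum of independent random variables $X_1,X_2,\ldots$ with mean zero and variance $\sigma^2\in(0,\infty)$ is typically close to normal. When its length or its scale is randomised so that the conditional variance is nearly exponential, the normal law gives way to the Laplace law. We write $Z\sim\mathrm{Laplace}(0,b)$ if $Z$ has density and characteristic function
\[
\frac{1}{2b}\ee^{-|x|/b},\quad x\in\mathbb{R},\qquad\text{and}\qquad \varphi_Z(t)=\frac{1}{1+b^2t^2},\quad t\in\mathbb{R}.
\]
The two standard examples are
\[
S_p=\sqrt{p}\sum_{j=1}^{N_p}X_j\qquad\text{and}\qquad T_n=B_{n-1}^{1/2}\sum_{j=1}^nX_j,
\]
where $\Pp(N_p=n)=p(1-p)^{n-1}$, $n\geq1$, and $B_{n-1}\sim\mathrm{Beta}(1,n-1)$, both independent of the $X_j$. For identically distributed summands, $S_p$ and $T_n$ converge in law to $\mathrm{Laplace}(0,\sigma/\sqrt2)$ as $p\to0$ and $n\to\infty$, respectively; see \cite{kkp} for background.

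The error is measured by $d_{\mathcal H}(W,Y)=\sup_{h\in\mathcal H}|\E[h(W)]-\E[h(Y)]|$. With $\|\cdot\|$ denoting the supremum norm, the classes
\begin{align*}
\mathcal H_{\mathrm K}&=\{\mathbf 1_{(-\infty,z]}: z\in\mathbb R\}, &
\mathcal H_{\mathrm W}&=\{h: h\text{ is $1$-Lipschitz}\},\\
\mathcal H_2&=\{h: h'\text{ is $1$-Lipschitz}\}, &
\mathcal H_{1,2}&=\mathcal H_{\mathrm W}\cap\mathcal H_2
\end{align*}
define the Kolmogorov distance $\dK$, the Wasserstein distance $\dW$ and the smooth distances $d_2$ and $d_{1,2}$.

Following the work of Pek\"oz and R\"ollin \cite{pr} on exponential approximation, Pike and Ren \cite{pike} set up Stein's method for the Laplace law. They introduced the \emph{centered equilibrium transformation} $W\mapsto W^L$, recalled in Section \ref{sec2}, and bounded the error for $S_p$ in the bounded Wasserstein distance. Bounds in stronger metrics were obtained independently by Gaunt \cite{gaunt} and Slepov \cite{slepov}, and the theory was extended to the asymmetric Laplace law in \cite{dgs}. All of these works use Stein's method. Bounds of a different type, which rest on normal approximation, can be found in \cite{kd}. Our purpose is to give a direct proof of the main theorem of \cite{gaunt}, in the following slightly stronger form.

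\begin{theorem}\label{thm1}
Let $X_1,X_2,\ldots$ be independent, with $\E[X_j]=0$ and $\E[X_j^2]=\sigma^2\in(0,\infty)$. Let $0<p<1$ and $Z\sim\mathrm{Laplace}(0,\sigma/\sqrt2)$, and put $\rho_r=\sup_{j\geq1}\E[|X_j|^r]$. Then, with $F_X^{-1}$ the quantile function of $X$,
\begin{equation}\label{b1}
\dK(S_p,Z)\leq\frac{\sqrt{2p}}{\sigma}\sup_{j\geq1}\|F_{X_j}^{-1}-F_{X_j^L}^{-1}\|.
\end{equation}
If $\rho_3<\infty$, then
\begin{equation}\label{b2}
\dW(S_p,Z)\leq2\sigma\sqrt p\bigg(1+\frac{\rho_3}{3\sigma^3}\bigg).
\end{equation}
If $k\geq1$ and $\rho_{k+2}<\infty$, then
\begin{equation}\label{b3}
\dK(S_p,Z)\leq3\cdot2^{\frac{k-1}{k+1}}(2p)^{\frac{k}{2(k+1)}}\bigg(\frac{\rho_k}{\sigma^k}+\frac{2\rho_{k+2}}{(k+1)(k+2)\sigma^{k+2}}\bigg)^{\frac1{k+1}}.
\end{equation}
If $\rho_4<\infty$ and $\E[X_j^3]=0$ for every $j$, then
\begin{equation}\label{b4}
d_2(S_p,Z)\leq\sigma^2p\bigg(1+\frac{\rho_4}{6\sigma^4}\bigg).
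\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} implies all of \cite[Theorem 1.1]{gaunt}. There, (\ref{b1}) carries the extra factor $7/2+\sqrt{10}$, (\ref{b2}) is the same, and (\ref{b3}) has $11.56$ in place of $3$. The counterpart of (\ref{b4}) assumes identically distributed summands, and its right-hand side is the larger quantity
\[
\sigma^2p\bigg[\frac{2-p}{1-p}+\frac{\rho_4}{6\sigma^4}+\frac{\sqrt p\log(1/p)}{\sqrt2(1-p)}\bigg(2+\frac{\rho_3}{\sigma^3}\bigg)\bigg].
\]
Our concern is the proof, and we do not claim that the constants are the best known.
\end{remark}

The companion result for $T_n$ also has a shorter proof.

\begin{theorem}\label{thm2}
Let $n\geq2$, let $X_1,\ldots,X_n$ be independent, with $\E[X_j]=0$, $\E[X_j^2]=\sigma^2\in(0,\infty)$ and $\E[|X_j|^3]<\infty$, and let $Z\sim\mathrm{Laplace}(0,\sigma/\sqrt2)$. Then
\begin{align*}
\dK(T_n,Z)&\leq\frac{0.56}{\sigma^3n^{3/2}}\sum_{j=1}^n\E[|X_j|^3]+\frac{2}{\ee n},\\
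\dW(T_n,Z)&\leq\frac{\sqrt\pi\,\sigma}{2n^{3/2}}\sum_{j=1}^n\bigg(2+\frac{\E[|X_j|^3]}{\sigma^3}\bigg)+\sqrt{\frac\pi2}\,\frac\sigma n.
\end{align*}
If also $\E[X_j^3]=0$ and $\E[X_j^4]<\infty$ for every $j$, then
\[
d_{1,2}(T_n,Z)\leq\frac{\sigma^2}{n^2}\sum_{j=1}^n\bigg(1+\frac{\E[X_j^4]}{3\sigma^4}\bigg)+\sqrt{\frac\pi2}\,\frac\sigma n.
\]
\end{theorem}

This implies \cite[Theorem 1.3]{gaunt}, in which $2/\ee$, $\sqrt\pi/2$ and $\sqrt{\pi/2}$ are replaced by the larger numbers $1+2(1-2/n)^{n-2}$, $2\sqrt2/3$ and $9.168$.

We keep the transformation and the random sum construction of \cite{pike}, and simplify the rest of the proof of Theorem \ref{thm1} in three ways. First, a convolution identity replaces the solution of the Stein equation and the estimates for its derivatives. Second, the identity controls the distribution function of $W^L$ directly, and monotonicity carries this control over to $W$. This removes the smoothed indicators, the concentration inequality and the self-referential bound on $\dK$ used in \cite{gaunt}. Third, for (\ref{b4}) we expand about the sum without its last term, where the linear term has mean zero. The expansion in \cite{gaunt} is about the full sum, and leaves a conditional expectation that is estimated using exchangeability, a quantitative central limit theorem and negative moments of $N_p$.

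Section \ref{sec2} contains the identity and two general bounds, and Section \ref{sec3} deduces Theorem \ref{thm1}. These two sections rely on no earlier approximation result. Section \ref{sec4}, which proves Theorem \ref{thm2}, draws on known results for normal approximation, as does the original proof.

\section{A convolution identity for the Laplace distribution}\label{sec2}

Let $W$ have mean zero and variance $2b^2\in(0,\infty)$. Define the law of $W^L$ by
\[
\E[g(W^L)]=\frac1{b^2}\E\bigg[W^2\int_0^1(1-u)g(uW)\,\mathrm du\bigg],\qquad g\geq0\text{ measurable};
\]
the choice $g=1$ shows that this is a probability law. Taylor's formula gives $\E[f(W)]-f(0)=b^2\E[f''(W^L)]$ whenever $f''$ is bounded and continuous, which is the relation used in \cite{pike} to define the centered equilibrium distribution. For $f(x)=\ee^{\ii tx}$ it reads
\begin{equation}\label{cf}
1-\varphi_W(t)=b^2t^2\varphi_{W^L}(t),
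\end{equation}
and this determines the law of $W^L$. From the definition we also have, for $r\geq0$,
\begin{equation}\label{mom}
\E[|W^L|^r]=\frac{\E[|W|^{r+2}]}{(r+1)(r+2)b^2},\qquad \E[W^L]=\frac{\E[W^3]}{6b^2},
\end{equation}
the latter when $\E[|W|^3]<\infty$. Throughout this section $W$ and $W^L$ are coupled in an arbitrary way, and $Z\sim\mathrm{Laplace}(0,b)$ is independent of the pair.

\begin{lemma}\label{key}
The laws of $W^L$, $Z$, $W^L+Z$ and $W+Z$ satisfy
\begin{equation}\label{id}
\mathcal L(W^L)-\mathcal L(Z)=\mathcal L(W^L+Z)-\mathcal L(W+Z).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{cf}), $(1+b^2t^2)\varphi_{W^L}(t)-1=\varphi_{W^L}(t)-\varphi_W(t)$. Multiplying by $\varphi_Z(t)=(1+b^2t^2)^{-1}$ shows that the two sides of (\ref{id}) have the same Fourier transform.
\end{proof}

\begin{theorem}\label{gen}
For every $\beta\geq0$,
\begin{equation}\label{genK}
\dK(W,Z)\leq\frac\beta b+2\,\Pp(|W-W^L|>\beta).
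\end{equation}
Moreover, if $\E|W^L|<\infty$, respectively $\E[(W^L)^2]<\infty$, then
\begin{equation}\label{genW}
\dW(W,Z)\leq2\dW(W,W^L),\qquad\text{respectively}\qquad d_2(W,Z)\leq2d_2(W,W^L).
\end{equation}
\end{theorem}

\begin{proof}
Put $\varepsilon=\Pp(|W-W^L|>\beta)$ and let $F$ be the distribution function of $Z$. It takes values in $[0,1]$ and is Lipschitz with constant $1/(2b)$. Evaluating (\ref{id}) on $(-\infty,x]$ therefore gives
\begin{equation}\label{step}
|\Pp(W^L\leq x)-F(x)|=\big|\E[F(x-W^L)-F(x-W)]\big|\leq\frac\beta{2b}+\varepsilon.
\end{equation}
Now (\ref{genK}) follows from (\ref{step}) at $x=z\pm\beta$, because $|F(z\pm\beta)-F(z)|\leq\beta/(2b)$ and
\[
\Pp(W^L\leq z-\beta)-\varepsilon\leq\Pp(W\leq z)\leq\Pp(W^L\leq z+\beta)+\varepsilon.
\]

Next, let $\mathcal H$ be $\mathcal H_{\mathrm W}$ or $\mathcal H_2$, and let $h\in\mathcal H$. The moment assumption allows us to integrate $h$ against (\ref{id}), and so
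\[
\E[h(W)]-\E[h(Z)]=\E[h(W)-h(W^L)]-\E[h(W+Z)-h(W^L+Z)].
\]
Each term on the right is at most $d_{\mathcal H}(W,W^L)$ in absolute value. For the second, condition on $Z$ and note that $\mathcal H$ is closed under translation.
\end{proof}

\begin{remark}
Lemma \ref{key} is a dual form of the Stein equation $b^2f''-f=h-\E[h(Z)]$ of \cite{pike}, which is solved by $f(x)=\E[h(Z)]-\E[h(x+Z)]$. Formula (\ref{cf}) is a special case of \cite[Proposition 3.3(vi)]{dgs}. The factor $2$ in the Wasserstein bound is known from \cite{gaunt} and, for the exponential law, from \cite{pr,st}. Inequality (\ref{step}), with twice the right-hand side, is part of \cite[Theorem 2.5]{gaunt}, where it is not used to estimate $\dK(W,Z)$. The comparison of distribution functions that follows it is a standard device.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Write $S=S_p$, $N=N_p$ and $b=\sigma/\sqrt2$, so that $S$ and each $X_j$ have mean zero and variance $2b^2$. One coupling serves for all four bounds. Let $\xi_1,\xi_2,\ldots$ be uniform on $(0,1)$, independent of each other and of $N$, and realise $X_j=F_{X_j}^{-1}(\xi_j)$ and $X_j^L=F_{X_j^L}^{-1}(\xi_j)$. With $R_n=\sqrt p\sum_{j=1}^nX_j$ and $R_0=0$, we have $S=R_{N-1}+\sqrt pX_N$. As in \cite{pike}, set
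\[
S'=R_{N-1}+\sqrt pX_N^L.
\]
We telescope $1-\ee^{\ii tR_N}$, apply (\ref{cf}) to $X_n$, and use $p\,\Pp(N\geq n)=\Pp(N=n)$:
\begin{align*}
1-\varphi_S(t)&=\sum_{n\geq1}\Pp(N\geq n)\,\varphi_{R_{n-1}}(t)\big(1-\varphi_{X_n}(\sqrt p\,t)\big)\\
&=b^2t^2\sum_{n\geq1}\Pp(N=n)\,\varphi_{R_{n-1}}(t)\,\varphi_{X_n^L}(\sqrt p\,t)=b^2t^2\varphi_{S'}(t).
\end{align*}
(Sum and expectation may be interchanged as $\E[N]<\infty$.) Thus $S'$ has the law of $S^L$, and Theorem \ref{gen} applies to the pair $(S,S')$, for which $S-S'=\sqrt p(X_N-X_N^L)$.

For (\ref{b1}), take $\beta=\sqrt p\sup_j\|F_{X_j}^{-1}-F_{X_j^L}^{-1}\|$, which we may assume to be finite. Then $|S-S'|\leq\beta$, and (\ref{genK}) gives the result.

For $k\geq1$ with $\rho_{k+2}<\infty$, the inequality $|x-y|^k\leq2^{k-1}(|x|^k+|y|^k)$ and (\ref{mom}) yield
\[
\E[|S-S'|^k]\leq m_k:=2^{k-1}p^{k/2}\bigg(\rho_k+\frac{2\rho_{k+2}}{(k+1)(k+2)\sigma^2}\bigg).
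\]
By (\ref{genW}), $\dW(S,Z)\leq2m_1$, and (\ref{b2}) follows since $\rho_1\leq\sigma$. By (\ref{genK}) and Markov's inequality, with the choice $\beta=(bm_k)^{1/(k+1)}$ made in \cite{gaunt},
\[
\dK(S,Z)\leq\frac\beta b+\frac{2m_k}{\beta^k}=3\bigg(\frac{m_k}{b^k}\bigg)^{\frac1{k+1}},
\]
which is (\ref{b3}).

It remains to prove (\ref{b4}). If $h\in\mathcal H_2$, then $|h(r+y)-h(r)-yh'(r)|\leq y^2/2$. Hence, if $Y$ and $Y'$ have mean zero and each is independent of $R$, all three being square integrable, then
\begin{equation}\label{taylor}
|\E[h(R+Y)]-\E[h(R+Y')]|\leq\tfrac12\big(\E[Y^2]+\E[Y'^2]\big).
\end{equation}
By (\ref{mom}), $\E[X_n^L]=0$ and $\E[(X_n^L)^2]\leq\rho_4/(6\sigma^2)$. We may therefore condition on $N=n$ and apply (\ref{taylor}) with $R=R_{n-1}$, $Y=\sqrt pX_n$ and $Y'=\sqrt pX_n^L$. Together with (\ref{genW}), this gives
\[
d_2(S,Z)\leq2d_2(S,S')\leq p\bigg(\sigma^2+\frac{\rho_4}{6\sigma^2}\bigg),
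\]
and the proof is complete. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We follow \cite{gaunt} in comparing the two factors of $T_n=U_nV_n$ separately with their limits. Here $U_n=\sqrt{nB_{n-1}}$ and $V_n=n^{-1/2}\sum_{j=1}^nX_j$. Let $V\sim N(0,\sigma^2)$, let $U>0$ be such that $U^2$ is standard exponential, and take $U_n,V_n,U,V$ independent. Then $UV$ has the law of $Z$, since $\varphi_{UV}(t)=\E[\ee^{-\sigma^2t^2U^2/2}]=\varphi_Z(t)$. The next lemma takes the place of the analysis of the Rayleigh Stein equation in \cite{gaunt}.

\begin{lemma}\label{ray}
For $n\geq2$, we have $\dK(U_n,U)\leq2/(\ee n)$ and $\dW(U_n,U)\leq\sqrt{\pi/2}/n$.
\end{lemma}

\begin{proof}
For $t\geq0$, let $D(t)=\Pp(U_n^2>t)-\Pp(U^2>t)=(1-t/n)_+^{n-1}-\ee^{-t}$. Since $1-x\leq\ee^{-x}$,
\[
D(t)\leq\ee^{-t+t/n}(1-\ee^{-t/n})\leq\frac tn\ee^{-t/2}.
\]
For $t\leq n$ we have the classical inequality $\ee^t(1-t/n)^n\geq(1-t^2/n^2)^n\geq1-t^2/n$. It gives $D(t)\geq-t^2\ee^{-t}/n$, and this bound is trivial for $t>n$. As $t\leq\ee^{t/2}$, we conclude that $|D(t)|\leq t\ee^{-t/2}/n$ for all $t\geq0$. Now use $\dK(U_n,U)=\sup_{t\geq0}|D(t)|$ and $\dW(U_n,U)=\int_0^\infty|D(u^2)|\,\mathrm du$.
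\end{proof}

The bounds needed for $V_n$ are known. The first is the Berry--Esseen theorem with the constant of Shevtsova \cite{shev}:
\begin{equation}\label{be}
\dK(V_n,V)\leq\frac{0.56}{\sigma^3n^{3/2}}\sum_{j=1}^n\E[|X_j|^3].
\end{equation}
The other two are due to Reinert \cite{reinert} and Gaunt \cite{gaunt16}. As the constant in the second was adjusted in \cite{gaunt}, we include their usual derivation.

\begin{lemma}\label{normal}
Under the respective assumptions of Theorem \ref{thm2},
\[
\dW(V_n,V)\leq\frac{\sigma}{n^{3/2}}\sum_{j=1}^n\bigg(2+\frac{\E[|X_j|^3]}{\sigma^3}\bigg),\qquad
d_2(V_n,V)\leq\frac{\sigma^2}{n^2}\sum_{j=1}^n\bigg(1+\frac{\E[X_j^4]}{3\sigma^4}\bigg).
\]
\end{lemma}

\begin{proof}
By scaling, take $\sigma=1$. Let $f(x)=\ee^{x^2/2}\int_{-\infty}^x(h(t)-\E[h(V)])\ee^{-t^2/2}\,\mathrm dt$, so that $f'(x)-xf(x)=h(x)-\E[h(V)]$. By Daly \cite{daly}, $\|f^{(m+1)}\|\leq2\|h^{(m)}\|$ when $m\geq1$ and $h^{(m-1)}$ is Lipschitz. Thus $f'/2\in\mathcal H$ whenever $h\in\mathcal H$, for $\mathcal H=\mathcal H_{\mathrm W}$ and for $\mathcal H=\mathcal H_2$.

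Let $X_j^*$, independent of everything else, have the zero bias law of $X_j$ \cite{gr}. That is, $\E[X_jg(X_j)]=\E[g'(X_j^*)]$ for absolutely continuous $g$ for which the expectations exist. In particular, $\E|X_j^*|=\E[|X_j|^3]/2$, $\E[X_j^*]=\E[X_j^3]/2$ and $\E[(X_j^*)^2]=\E[X_j^4]/3$. With $V_{n,j}=V_n-X_j/\sqrt n$,
\[
\E[h(V_n)]-\E[h(V)]=\frac1n\sum_{j=1}^n\E\Big[f'\Big(V_{n,j}+\frac{X_j}{\sqrt n}\Big)-f'\Big(V_{n,j}+\frac{X_j^*}{\sqrt n}\Big)\Big].
\]
For $h\in\mathcal H_{\mathrm W}$, the $j$th expectation has modulus at most $2n^{-1/2}(1+\E[|X_j|^3]/2)$. For $h\in\mathcal H_2$, its modulus is at most $n^{-1}(1+\E[X_j^4]/3)$, by (\ref{taylor}).
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm2}.} Compare $U_nV_n$ with $UV_n$ by conditioning on $V_n$, and $UV_n$ with $UV$ by conditioning on $U$. The triangle inequality gives
\begin{align*}
\dK(T_n,Z)&\leq\dK(U_n,U)+\dK(V_n,V),\\
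\dW(T_n,Z)&\leq\E|V_n|\,\dW(U_n,U)+\E[U]\,\dW(V_n,V),\\
d_{1,2}(T_n,Z)&\leq\E|V_n|\,\dW(U_n,U)+\E[U^2]\,d_2(V_n,V).
\end{align*}
Here $\E|V_n|\leq\sigma$, $\E[U]=\sqrt\pi/2$ and $\E[U^2]=1$. The theorem now follows from (\ref{be}) and Lemmas \ref{ray} and \ref{normal}. \hfill$\Box$

\footnotesize
\begin{thebibliography}{99}

\bibitem{daly} Daly, F. Upper bounds for Stein-type operators. \emph{Electron. J. Probab.} $\mathbf{13}$ (2008), pp. 566--587.

\bibitem{dgs} Daly, F., Gaunt, R. E. and Sutcliffe, H. L. Stein's method for asymmetric Laplace approximation. arXiv:2508.07245, 2025.

\bibitem{gaunt16} Gaunt, R. E. Rates of convergence in normal approximation under moment conditions via new bounds on solutions of the Stein equation. \emph{J. Theor. Probab.} $\mathbf{29}$ (2016), pp. 231--247.

\bibitem{gaunt} Gaunt, R. E. New error bounds for Laplace approximation via Stein's method. \emph{ESAIM: PS} $\mathbf{25}$ (2021), pp. 325--345. arXiv:1911.03574.

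\bibitem{gr} Goldstein, L. and Reinert, G. Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} $\mathbf{7}$ (1997), pp. 935--952.

\bibitem{kd} Korolev, V. Yu. and Dorofeeva, A. V. Bounds of the accuracy of the normal approximation to the distributions of random sums under relaxed moment conditions. arXiv:1507.00979, 2015.

\bibitem{kkp} Kotz, S., Kozubowski, T. J. and Podg\'orski, K. \emph{The Laplace Distribution and Generalizations.} Birkh\"auser, Boston, 2001.

\bibitem{pr} Pek\"oz, E. and R\"ollin, A. New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} $\mathbf{39}$ (2011), pp. 587--608.

\bibitem{pike} Pike, J. and Ren, H. Stein's method and the Laplace distribution. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} $\mathbf{11}$ (2014), pp. 571--587.

\bibitem{reinert} Reinert, G. Couplings for normal approximations with Stein's method. In \emph{Microsurveys in Discrete Probability}, DIMACS series, AMS (1998), pp. 193--207.

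\bibitem{shev} Shevtsova, I. An improvement of convergence rate estimates in the Lyapunov theorem. \emph{Dokl. Math.} $\mathbf{82}$ (2010), pp. 862--864.

\bibitem{st} Shevtsova, I. and Tselishchev, M. A generalized equilibrium transform with application to error bounds in the R\'enyi theorem with no support constraints. \emph{Mathematics} $\mathbf{8}$ (2020), 577.

\bibitem{slepov} Slepov, N. A. Convergence rate of random geometric sum distributions to the Laplace law. \emph{Teor. Veroyatnost. i Primenen.} $\mathbf{66}$ (2021), pp. 149--174.

\end{thebibliography}
\end{document}
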